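\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Dominant Phases of the Potts Antiferromagnet\\ with at Least Four Colors Take Two Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below its critical temperature, the antiferromagnetic $q$-state Potts model on a random $\Delta$-regular bipartite graph favors different colors on the two sides. Galanis, \v{S}tefankovi\v{c} and Vigoda found its dominant phases for even $q$. For odd $q$ they left open whether the color frequencies take two values or three. We prove that for every $q\ge4$, in every degree and at every temperature below the critical one, they take two values, on classes of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$, and that the phases are nondegenerate. Proper colorings are included. The hypothesis $q\ge4$ is sharp: for three colors, just below the critical temperature, the frequencies take three values if $\Delta\le10$ and two if $\Delta\ge11$. Our proof places each color on one of three branches of a scalar equation, locates these branches by a shape lemma, and compares their heights.
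\end{abstract}

\section{Introduction}

A cold Potts antiferromagnet on a bipartite graph tends to share its colors between the two sides. An even number of colors can be shared equally. With an odd number, the last color may join one side or stay neutral. Which of these happens on a random regular bipartite graph?

Throughout, $q\ge3$, $\Delta\ge3$ and $0\le B<1$, and we write
\[
 k=\Delta-1,\qquad p=\Delta/k,\qquad \theta=1-B.
\]
Let $G$ be the union of $\Delta$ independent uniform perfect matchings between two sets of $n$ vertices. A $q$-coloring with $j$ monochromatic edges has weight $B^j$, and $Z_G$ is the total weight. The case $B=0$ counts proper colorings. Let $M$ be the $q\times q$ matrix with diagonal entries $B$ and all other entries $1$. The expected weight of the colorings with color frequencies $\alpha$ on the left and $\beta$ on the right has exponential growth rate
\begin{equation}\label{eq:Psi}
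 \Psi(\alpha,\beta)=\Delta\max_\pi\sum_{i,j}\pi_{ij}\log\frac{M_{ij}}{\pi_{ij}}
 +k\sum_i(\alpha_i\log\alpha_i+\beta_i\log\beta_i),
\end{equation}
where $\pi$ ranges over the couplings of $\alpha$ and $\beta$. A \emph{dominant phase} is a global maximizer of $\Psi$. It is \emph{Hessian dominant} if the Hessian of $\Psi$ there is negative definite.

\citet[Theorem~1.6]{gsv} proved that the dominant phase is unique, hence uniform, when $B\ge1-q/\Delta$. This value is also the uniqueness threshold on the regular tree \citep{wxy}. For $B<1-q/\Delta$ and even $q$, they showed that the dominant phases correspond to the sets of $q/2$ colors. For odd $q$ they were unable to decide whether $\alpha$ has two or three distinct entries, and they left the classification open.

The progress on odd $q$ that we know of concerns special parameters. For proper colorings in large degree, polymer expansions show that typical colorings are close to an almost equal division of the colors \citep{jkp,lllm}; see \citet{peledspinka} for $\mathbb Z^d$. As reported by \citet{lly}, who study approximate counting on $G$, recent work of Galanis, Guo, He, \v{S}tefankovi\v{c} and Vigoda classifies the phases for $B=0$ when $q\ge5$ is odd and $\Delta=q+1$, and when $(q,\Delta)=(3,5)$. We settle the problem for every odd $q\ge5$, for all $\Delta$ and all $B$. The same proof recovers the even case.

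For $1\le t\le q-1$ and $r>0$, put
\[
 f_t(r)=\left(\frac{(t-\theta)r+q-t}{tr+q-t-\theta}\right)^{k}.
\]

\begin{theorem}\label{thm:main}
Let $q\ge4$ and $0\le B<1-q/\Delta$. The dominant phases are in bijection with the sets $T$ of colors whose size $t$ is $\lfloor q/2\rfloor$ or $\lceil q/2\rceil$. For such $t$, there is a unique pair $r_-<1<r_+$ with $f_t(r_\pm)=r_\mp$, and the phase belonging to $T$ is
\[
 \alpha_i\propto\begin{cases}r_+^{\,p},&i\in T,\\1,&i\notin T,\end{cases}
 \qquad
 \beta_i\propto\begin{cases}r_-^{\,p},&i\in T,\\1,&i\notin T.\end{cases}
\]
Every dominant phase is Hessian dominant.
\end{theorem}

With three colors the answer depends on the degree.

\begin{theorem}[Sharpness]\label{thm:three}
Let $q=3$ and $\Delta\ge4$, and let $B<1-3/\Delta$ be sufficiently close to $1-3/\Delta$. If $\Delta\ge11$, the conclusion of Theorem~\ref{thm:main} holds. If $\Delta\le10$, then in every dominant phase $\alpha$ has three distinct entries, and $\beta$ is obtained from $\alpha$ by exchanging the largest and the smallest. For $\Delta=4$ and $B=0$, too, $\alpha$ has three distinct entries in every dominant phase.
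\end{theorem}

We do not classify the three-color phases at the remaining temperatures.

\begin{corollary}[Typical colorings]\label{cor:typical}
Let $q\ge4$, $0<B<1-q/\Delta$ and $t=\lfloor q/2\rfloor$. Then $n^{-1}\log Z_G$ converges in probability to
\begin{align*}
 \psi={}&\Delta\log\bigl[(tr_++q-t)(tr_-+q-t)-\theta(tr_+r_-+q-t)\bigr]\\
 &-k\log\bigl[(tr_+^{\,p}+q-t)(tr_-^{\,p}+q-t)\bigr].
\end{align*}
For each $\varepsilon>0$ there is $c>0$ such that, with probability tending to one, colorings whose frequencies are within $\varepsilon$ of a phase in Theorem~\ref{thm:main} carry all but a fraction $e^{-cn}$ of $Z_G$.
\end{corollary}

The proof follows the scheme by which \citet{ok} showed that a mixture of three Gaussians with a common covariance has at most four modes. They profile a joint free energy so that its stationary equations separate into scalar branches. At most one coordinate can lie on an unstable branch, and they control the cases that remain by a shape lemma and a comparison of stationary heights. Their equations have one multiplier. Ours have two, and the estimates are different. From \citet{gsv} we take the matrix-norm form of the free energy, the observation that a stationary point takes at most three values, and the use of real multiplicities. For odd $q$ the optimum over real multiplicities is not integral, so that relaxation alone does not identify the phases. Our main new input is an inequality between the three branches, Proposition~\ref{prop:roots}.

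\paragraph{Proof roadmap.}
Section~\ref{sec:branches} assigns to each color a root of one equation $\Phi(w)=\delta$. There are at most three roots, and the middle one carries at most one color. Section~\ref{sec:shape} compares $\Phi$ with a cubic. Section~\ref{sec:roots} uses this to exclude the multiplicities $(m,1,m)$ for $m\ge2$. Section~\ref{sec:heights} excludes the other competitors by moving weight to a higher branch, and proves Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:three} and Corollary~\ref{cor:typical}. Appendices~\ref{app:reduction}--\ref{app:three} contain the supporting calculations. Results of \citet{gsv} are invoked without proof only in Section~\ref{sec:sharp}.

\section{A profiled free energy and its scalar branches}\label{sec:branches}

From now on $B<1-q/\Delta$. Equivalently $\theta\Delta>q$, and in particular $k\ge q$.

\paragraph{Profiling and notation.}
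Given weights $\nu_i\ge0$ with sum $q$, write $\av g=\sum_i\nu_ig_i$. For nonzero vectors $R,C\ge0$, with products and powers taken entrywise, set
\begin{equation}\label{eq:F}
 F(R,C)=\Delta\log\bigl(\av R\av C-\theta\av{RC}\bigr)-k\log\av{R^p}-k\log\av{C^p}.
\end{equation}
This function is unchanged by rescaling $R$ or $C$. We maximize it in two settings.
\begin{itemize}
\item In the \emph{full problem} there are $q$ coordinates, each of weight one.
\item In a \emph{block problem} there are three coordinates with real weights $\nu_1,\nu_3\ge1$ and $\nu_2\ge0$. We require $R_1\ge R_2\ge R_3$ and $C_1\le C_2\le C_3$. A coordinate of weight zero is ignored.
\end{itemize}
After normalizing $\max_iR_i=\max_iC_i=1$, the domain is compact and $e^F$ is continuous in $(\nu,R,C)$. Hence maximizers exist, and the maximum is continuous in $\nu$.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}
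\item[(i)] The full problem has maximum $\max\Psi$. Up to scaling, its maximizers correspond bijectively to the dominant phases through $\alpha\propto R^p$, $\beta\propto C^p$.
\item[(ii)] Rescale a maximizer of either problem to $(x,y)$ with $\av x=\av y=\theta$. Then $0<x_i,y_i<1$, and there are $a,b>0$ with
\begin{equation}\label{eq:stationary}
 x_i=a(1-y_i)^k,\qquad y_i=b(1-x_i)^k\qquad\text{for all }i.
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:reduction}. We call any $(x,y)$ with the properties in (ii) a \emph{stationary point}. Its coordinates interact only through the two multipliers $a$ and $b$.

\paragraph{The second variation.}
At a stationary point put $D=\theta-\av{xy}>0$. For a direction $(\xi,\eta)$, put $\bar\xi=\av{(1-y)\xi}/D$ and $\bar\eta=\av{(1-x)\eta}/D$. Appendix~\ref{app:reduction} shows that the first derivative of $F$ in this direction vanishes and that the second is
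\begin{equation}\label{eq:second}
 \Delta\left[-\frac{Q(\xi,\eta)}{kD}+p(\bar\xi^2+\bar\eta^2)-(\bar\xi+\bar\eta)^2\right],
\end{equation}
where
\[
 Q(\xi,\eta)=\sum_i\nu_i\,(\xi_i,\eta_i)H_i(\xi_i,\eta_i)^{\mathsf T}-\frac{2k}\theta\av\xi\av\eta,
 \qquad
 H_i=\begin{pmatrix}(1-y_i)/x_i&k\\k&(1-x_i)/y_i\end{pmatrix}.
\]
Define
\[
 \lambda(x,y)=\frac{k^2xy}{(1-x)(1-y)},\qquad \lambda_i=\lambda(x_i,y_i).
\]
The matrix $H_i$ is positive definite if $\lambda_i<1$ and indefinite if $\lambda_i>1$.

\begin{lemma}\label{lem:criterion}
Let $(x,y)$ maximize the full problem. If two colors have the same pair $(x_i,y_i)$, then $\lambda_i\le1$. If $\lambda_i<1$ for all $i$, the corresponding phase is Hessian dominant.
\end{lemma}

This is also proved in Appendix~\ref{app:reduction}. The uniform point $x_i=y_i=\theta/q$ maximizes neither problem. Indeed, take $\eta=-\xi\ne0$ with $\av\xi=0$ and $\xi_i$ nonincreasing in $i$. Then $\bar\xi=\bar\eta=0$ and $Q=2(q/\theta-\Delta)\av{\xi^2}<0$.

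\paragraph{One scalar equation.}
Fix a nonuniform stationary point. Multiplying the two equations in \eqref{eq:stationary} places every pair $(x_i,y_i)$ on the curve
\[
 \Gamma=\{(x,y)\in(0,1)^2:\ xy=ab\,(1-x)^k(1-y)^k\}.
\]
The function $x/(1-x)^k$ increases from $0$ to $\infty$, so $\Gamma$ is the graph of a decreasing involution of $(0,1)$. We parametrize it by $w=x-y\in(-1,1)$. Dividing the two equations, and using $\av x=\av y$, gives
\begin{equation}\label{eq:scalar}
 \Phi(w_i)=\delta,\qquad \av w=0,
\end{equation}
where
\[
 \Phi(w)=\log\frac xy-k\log\frac{1-y}{1-x},\qquad \delta=\log\frac ab.
\]
The function $\Phi$ is odd. Exchanging the vectors $x$ and $y$ preserves $F$ and $\Gamma$, and reverses the signs of $\delta$ and of all $w_i$.

Besides $\lambda$, we use the following even functions of $w$. A subscript $0$ denotes the value at $w=0$.
\begin{equation}\label{eq:notation}
\begin{gathered}
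 S=x+y,\qquad \Pi=(1-x)(1-y),\qquad \zeta=\Pi_0-\Pi,\\
 W=\frac{kS}{2-S},\qquad N=S+\frac{\lambda(2-S)}k=\frac{2(W+\lambda)}{k+W}.
\end{gathered}
\end{equation}
Note that $\lambda_0=W_0^2$. Appendix~\ref{app:derivatives} shows that $\zeta$ increases with $|w|$ and that
\begin{equation}\label{eq:ode}
 \Phi'(w)=\frac{2(1-\lambda)}N,\qquad
 \frac{d(w^2)}{d\zeta}=2N,\qquad
 \lambda=\lambda_0\Bigl(\frac\Pi{\Pi_0}\Bigr)^{k-1},\qquad
 \frac{dS}{d\zeta}=1-\frac\lambda k.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $1<\lambda_0<k$, so $S$ and $W$ increase with $|w|$. There are $0<w_*<\hat w<1$ such that $\lambda(w_*)=1$ and $\Phi(\hat w)=0$. The function $\Phi$ decreases strictly on $[0,w_*]$ and increases strictly on $[w_*,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $\lambda$ decreases strictly from $\lambda_0$ to $0$ as $w$ runs through $[0,1)$. By \eqref{eq:scalar}, the equation $\Phi=\delta$ has roots of both signs. Thus $\Phi$ is not monotone, which gives $\lambda_0>1$ and the point $w_*$. By oddness, $\Phi\ge0$ at some positive point, which gives $\hat w$.

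On $\Gamma$ we have $\Phi=2\log x-2k\log(1-y)-\log(ab)$. Therefore $0<\Phi(1-)=-\log(ab)$, and
\[
 1>\sqrt{ab}=\frac{x_0}{(1-x_0)^k}=\frac{W_0}k\Bigl(1+\frac{W_0}k\Bigr)^{k-1}.
\]
If $W_0\ge\sqrt k$, Bernoulli's inequality would make the right side at least $k^{-1/2}+1-k^{-1}\ge1$. Hence $\lambda_0<k$.
\end{proof}

\noindent\textbf{Patterns and target.}
The equation $\Phi=\delta$ has at most three roots. If there are three, $w_1>w_2>w_3$, then $\lambda_2>1$ and $\lambda_1,\lambda_3<1$. By Lemma~\ref{lem:criterion}, a maximizer of the full problem puts at most one color on $w_2$. List the numbers of colors on the roots that it uses, in decreasing order of $w$. This \emph{pattern} is either $(t,q-t)$ or $(m_1,1,m_3)$. We must show that only $(t,q-t)$ with $|q-2t|\le1$ occurs.

\section{A shape lemma for the branch function}\label{sec:shape}

If $\Phi$ were an odd cubic, its three roots at any level would sum to zero. We show that a one-sided version of this identity holds in the coordinate
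\[
 z=\sqrt\zeta\qquad(w\ge0).
\]
Let $z_*$ and $\zeta_*$ be the values at $w_*$. By \eqref{eq:ode},
\begin{equation}\label{eq:rho}
 \frac{dw}{dz}=\frac{2zN}w,\qquad
 \phi(z):=\frac{d\Phi}{dz}=\frac{4(1-\lambda)z}w=\rho(z)\,(z^2-z_*^2),
\end{equation}
where the last equality defines a positive continuous function $\rho$.

\begin{lemma}\label{lem:shape}
If $k\ge4$, then $\rho$ is nonincreasing.
\end{lemma}

\begin{proof}
The function $\ell(\zeta)=-d\lambda/d\zeta$ is a positive multiple of $(\Pi_0-\zeta)^{k-2}$. It is decreasing and log-concave. Let $A(s,s')$ be its mean over the interval between $s$ and $s'$. Since $1-\lambda=A(\zeta_*,\zeta)(\zeta-\zeta_*)$ and $w^2=2\int_0^\zeta N$, we have
\[
 \rho^2=8\,A(\zeta_*,\zeta)\cdot\frac{A(\zeta_*,\zeta)}{A(0,\zeta)}\cdot\frac{\int_0^\zeta\ell}{\int_0^\zeta N}.
\]
We check that each factor is nonincreasing in $\zeta$. For the first, this holds because $\ell$ decreases.

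Jensen's inequality and log-concavity give $A(s,s')^2\ge\ell(s)\ell(s')$. Hence
\[
 \partial_s\partial_{s'}\log A=\frac1{(s-s')^2}\left(\frac{\ell(s)\ell(s')}{A^2}-1\right)\le0,
\]
and the inequality extends to $s=s'$ by continuity. Integrating over $0\le s\le\zeta_*$ treats the second factor.

For the third, it suffices that $N/\ell$ be nondecreasing, that is, $\Pi\,dN/d\zeta+(k-2)N\ge0$. From \eqref{eq:notation} and \eqref{eq:ode},
\begin{equation}\label{eq:Nprime}
 \frac{dN}{d\zeta}=\Bigl(1-\frac\lambda k\Bigr)^2-\frac{(k-1)\lambda(2-S)}{k\Pi}.
\end{equation}
Therefore
\[
 \Pi\frac{dN}{d\zeta}+(k-2)N=\Pi\Bigl(1-\frac\lambda k\Bigr)^2+\frac{2-S}k\bigl((k-2)W-\lambda\bigr).
\]
By Lemma~\ref{lem:basic} and $k\ge4$, we have $\lambda\le W_0^2\le\sqrt k\,W\le(k-2)W$.
\end{proof}

We now describe the roots at a level $\delta>0$ as $w_1,-u,-v$, allowing a double root:
\begin{equation}\label{eq:triple}
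 0<u\le w_*\le v<w_1,\qquad \Phi(u)=\Phi(v)=-\delta,\qquad\Phi(w_1)=\delta.
\end{equation}
Here either $u=v=w_*$ or $u<w_*<v$.

\begin{lemma}\label{lem:cubic}
If $k\ge4$ and \eqref{eq:triple} holds, then $z(w_1)\ge z(u)+z(v)$.
\end{lemma}

\begin{proof}
Write $s_1=z(w_1)$, $s_2=z(u)$, $s_3=z(v)$, and put
\[
 P(z)=z^2-\kappa^2,\qquad \kappa=\sqrt{(s_2^2+s_2s_3+s_3^2)/3}.
\]
The integral $\int_0^zP$ equals $-s_2s_3(s_2+s_3)/3$ at $z=s_2$ and at $z=s_3$. It has the opposite value at $z=s_2+s_3$.

We claim that some $c>0$ satisfies
\begin{equation}\label{eq:majorant}
 \phi(z)\le cP(z)\qquad\text{for }z\le s_2\text{ and for }z\ge s_3.
\end{equation}
If $s_2=s_3=z_*$, then $\kappa=z_*$ and $c=\rho(z_*)$ works by Lemma~\ref{lem:shape}.

Otherwise $\int_{s_2}^{s_3}\phi=0$ and $\phi\le\rho(z_*)(z^2-z_*^2)$. Since $\kappa^2$ is the mean of $z^2$ on $[s_2,s_3]$, it follows that $z_*\le\kappa<s_3$. Thus
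\[
 \frac\phi P=\rho(z)\left(1+\frac{\kappa^2-z_*^2}{z^2-\kappa^2}\right)
\]
is positive and nonincreasing for $z<z_*$, and also for $z>\kappa$. Let $c_2$ and $c_3$ be its values at $s_2$ and $s_3$. Then $\phi\ge c_2P$ on $[s_2,z_*]$. The same holds on $[z_*,\kappa]$, where $\phi\ge0\ge P$. On $[\kappa,s_3]$ we have $\phi\ge c_3P$. Consequently
\[
 0=\int_{s_2}^{s_3}\phi\ge(c_3-c_2)\int_\kappa^{s_3}P,
\]
so $c_3\le c_2$. Now $\phi\le c_2P\le c_3P$ for $z\le s_2$, and $\phi\le c_3P$ for $z\ge s_3$. This proves \eqref{eq:majorant}.

Finally,
\[
 0=2\int_0^{s_2}\phi+\int_{s_3}^{s_1}\phi
 \le c\left(2\int_0^{s_2}P+\int_{s_3}^{s_1}P\right)=c\int_{s_2+s_3}^{s_1}P.
\]
Since $P>0$ beyond $s_3$, we get $s_1\ge s_2+s_3$.
\end{proof}

\section{Three roots and the neutral color}\label{sec:roots}

The constraint $\av w=0$ is linear in $w$, so we must return from $z$ to $w$. This costs less than a factor of two.

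\begin{proposition}\label{prop:roots}
Let $k\ge4$. If \eqref{eq:triple} holds and $x(w_1)\le1/2$, then
\begin{equation}\label{eq:half}
 w_1>v+\frac u2.
\end{equation}
If $x(\hat w)<1/2$, then $\Phi'(\hat w)<4|\Phi'(0)|$.
\end{proposition}

\begin{proof}
\emph{Case 1: $W_0\le5/3$.} On $[w_*,w_1]$ we have $\lambda\le1$ and $1\le(1-y)/(1-x)\le2$. The latter gives $4\Pi/(2-S)^2\ge8/9$. By \eqref{eq:ode},
\[
 \frac{dW}{d\log(1/\lambda)}=\frac12\cdot\frac{4\Pi}{(2-S)^2}\cdot\frac{k-\lambda}{k-1}\ge\frac49.
\]
On this interval, therefore,
\begin{equation}\label{eq:Wbound}
 W+2\lambda\ge W_0+\frac49\log\frac1\lambda+2\lambda
 \ge W_0+\frac49\Bigl(1+\log\frac92\Bigr)>W_0+\frac{10}9\ge\lambda_0.
\end{equation}
Here we minimized at $\lambda=2/9$, and then used $e^3<81/4$ and $W_0^2-W_0\le10/9$.

Fix $w\in[v,w_1]$, and evaluate
\[
 N^+=S+\frac{\lambda_0(2-S)}k=\frac{2(W+\lambda_0)}{k+W}
\]
at this point. Since $\lambda\le\lambda_0<k$ and $S$ increases, $N\le N^+$ on all of $[0,w]$. By \eqref{eq:ode}, both $w/z(w)$ and $u/z(u)$ are then at most $\sqrt{2N^+}$. So \eqref{eq:rho} gives
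\[
 \frac{dw}{dz}\ge\frac N{N^+}\sqrt{2N^+}\ge\frac{W+\lambda}{W+\lambda_0}\cdot\frac u{z(u)}.
\]
Integrate from $z(v)$ to $z(w_1)$. Lemma~\ref{lem:cubic} and \eqref{eq:Wbound} yield
\begin{equation}\label{eq:case1}
 \frac{w_1-v}u\ge\min_{[v,w_1]}\frac{W+\lambda}{W+\lambda_0}>\frac12.
\end{equation}

\emph{Case 2: $W_0>5/3$.} At the point $w=u$, put $\sigma=\frac12\log(x/y)$ and $\tau=\frac12\log((1-y)/(1-x))$. Then
\[
 \tanh\sigma=\frac uS,\quad \tanh\tau=\frac u{2-S},\quad
 W=\frac{k\tanh\tau}{\tanh\sigma},\quad \lambda=\frac{k^2\sinh^2\tau}{\sinh^2\sigma}.
\]
Since $S<1$, we have $\tau<\sigma$. The function $s^{-3}\sinh^2s\tanh s$ is increasing (Appendix~\ref{app:derivatives}), so $\lambda W\le(k\tau/\sigma)^3$. Write $W_u=W(u)$. As $\lambda(u)\ge1$ and $2k\tau\ge2k\tanh\tau=u(k+W_u)$, we obtain
\[
 \delta=2k\tau-2\sigma\ge u(k+W_u)\bigl(1-W_u^{-1/3}\bigr).
\]
On $[v,w_1]$ we have $W\ge W_u$, and hence
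\[
 \Phi'=\frac{(1-\lambda)(k+W)}{W+\lambda}\le\frac{k+W_u}{W_u}.
\]
The function $\Phi$ rises by $2\delta$ on this interval. Since $W_u\ge5/3$,
\begin{equation}\label{eq:case2}
 \frac{w_1-v}u\ge2W_u\bigl(1-W_u^{-1/3}\bigr)\ge\frac{10}3\Bigl(1-(3/5)^{1/3}\Bigr)>\frac12.
\end{equation}
The last step is the inequality $3/5<(17/20)^3$.

For the second assertion, keep $\Gamma$ fixed and let $\delta\downarrow0$. Then $u\to0$ and $v,w_1\to\hat w$, and $(w_1-v)/u\to2|\Phi'(0)|/\Phi'(\hat w)$. The lower bounds in \eqref{eq:case1} and \eqref{eq:case2} remain strictly above $1/2$ in the limit.
\end{proof}

The derivative inequality will be used through the following test.

\begin{lemma}\label{lem:symmetric}
Let a stationary point of the full problem have pattern $(m,1,m)$ and $\delta=0$, so that its roots are $\hat w,0,-\hat w$. If
\begin{equation}\label{eq:slopes}
 \frac{2m}{\Phi'(\hat w)}+\frac1{\Phi'(0)}>0,
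\end{equation}
then it is not a local maximum of $F$.
\end{lemma}

\begin{proof}
Let $e=(1,-1)^{\mathsf T}$ and $K_i=e^{\mathsf T}H_i^{-1}e$. Appendix~\ref{app:derivatives} shows that $K_i$ has the sign of $1-\lambda_i$ and that
\begin{equation}\label{eq:K}
 kK_i+x_i+y_i=\frac{2\Delta}{\Phi'(w_i)}.
\end{equation}
Let $K_+>0$ be the sum of $K_i$ over the $2m$ outer colors, and let $K_-<0$ be the value at the middle color. Summing \eqref{eq:K} and using \eqref{eq:slopes} gives $K_++K_-+2\theta/k>0$. Thus
\[
 c=\frac{K_++2\theta/k}{|K_-|}>1.
\]
Take $(\xi_i,\eta_i)^{\mathsf T}=H_i^{-1}e$ on the outer colors and $cH_i^{-1}e$ on the middle color. The symmetry $w\mapsto-w$ gives $\av\xi+\av\eta=0$ and $\bar\xi+\bar\eta=0$. Also $\av\xi-\av\eta=K_++cK_-=-2\theta/k$. Hence
\[
 Q=K_++c^2K_-+\frac{2\theta}k=c(c-1)K_-<0,
\]
and \eqref{eq:second} is positive.
\end{proof}

\begin{corollary}[No neutral color]\label{cor:neutral}
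For $m\ge2$, no maximizer of the full problem has pattern $(m,1,m)$.
\end{corollary}

\begin{proof}
Here $k\ge q\ge5$. After exchanging $x$ and $y$ if necessary, $\delta\ge0$. We have $x(w_1)<\theta/m\le1/2$. If $\delta>0$, then $\av w=0$ reads $m(w_1-v)=u$, contrary to \eqref{eq:half}. If $\delta=0$, the second assertion of Proposition~\ref{prop:roots} gives \eqref{eq:slopes}, and Lemma~\ref{lem:symmetric} applies.
\end{proof}

\begin{center}
\textbf{Pattern summary for $q\ge4$.}\par\smallskip
\begin{tabular}{@{}ll@{}}
\toprule
Competing pattern & Excluded by\\
\midrule
$(m_1,m_2,m_3)$ with $m_2\ge2$ & Lemma~\ref{lem:criterion}\\
$(m,1,m)$ & Corollary~\ref{cor:neutral}\\
$(t,q-t)$ with $|q-2t|>1$ & Lemma~\ref{lem:V} below\\
$(m_1,1,m_3)$ with $m_1\ne m_3$ & Lemma~\ref{lem:unequal} below\\
\bottomrule
\end{tabular}
\end{center}

\section{Comparing the heights of the branches}\label{sec:heights}

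For the last two rows of the table we vary the weights. At a stationary point, \eqref{eq:stationary} gives $x_i^p/\av{x^p}=x_i(1-y_i)/D$, and similarly for $y$. Holding $(x,y)$ fixed in \eqref{eq:F}, we find
\begin{equation}\label{eq:weight}
 \frac{\partial F}{\partial\nu_i}=\frac{h(w_i)}D,\qquad h=x+y+(k-1)xy.
\end{equation}
We call $h(w_i)$ the \emph{height} of the root $w_i$. Moving a little weight to a strictly higher root increases $F$.

On $\Gamma$ we have $h=1-\Pi+k\,ab\,\Pi^k$, so $dh/d\zeta=1-\lambda$. By \eqref{eq:ode}, $h'(w)=w\Phi'(w)/2$. For two roots $w_-<w_+$ of $\Phi=\delta$, integration by parts gives
\begin{equation}\label{eq:area}
 h(w_+)-h(w_-)=\frac12\int_{w_-}^{w_+}\bigl(\delta-\Phi(w)\bigr)\,dw.
\end{equation}

\begin{lemma}\label{lem:height}
If $w_1>w_2>w_3$ are roots of $\Phi=\delta$, then $h(w_1)>h(w_2)$. If $w_-<0<w_+$ are roots and $w_+>|w_-|$, then $\delta>0$ and $h(w_+)>h(w_-)$.
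\end{lemma}

\begin{proof}
In the first case $\Phi<\delta$ on $(w_2,w_1)$, and \eqref{eq:area} applies.

In the second, $\Phi(|w_-|)=-\delta$. If $\delta\le0$, then $\hat w\le|w_-|<w_+$, so $\delta=\Phi(w_+)>0$, which is absurd. Thus $\delta>0$, and $\Phi<\delta$ on $[0,w_+)$. By oddness, the interval $[w_-,|w_-|]$ contributes $\delta|w_-|>0$ to \eqref{eq:area}. The remaining interval also contributes a positive amount.
\end{proof}

For real $t\in[1,q-1]$, let $V(t)$ be the maximum of the block problem with weights $(t,0,q-t)$. Exchanging $R$ and $C$ and reversing the coordinates shows that $V(t)=V(q-t)$. If $t$ is an integer, then $V(t)\le\max\Psi$, and every stationary point with pattern $(t,q-t)$ has value at most $V(t)$.

\begin{lemma}\label{lem:V}
The function $V$ is strictly increasing on $[1,q/2]$.
\end{lemma}

\begin{proof}
Let $t<q/2$. A maximizer for $V(t)$ is a nonuniform stationary point. Its two roots $w_+>w_-$ satisfy $tw_++(q-t)w_-=0$, so $w_+>|w_-|$ and $w_-<0$. By Lemma~\ref{lem:height} and \eqref{eq:weight}, $V(t')>V(t)$ for all $t'$ slightly larger than $t$. Hence the continuous function $V$ attains its maximum on any closed subinterval of $[1,q/2]$ only at the right endpoint.
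\end{proof}

\begin{lemma}\label{lem:unequal}
No maximizer of the full problem has pattern $(m_1,1,m_3)$ with $m_1\ne m_3$.
\end{lemma}

\begin{proof}
Suppose one does. By symmetry assume $m_1<m_3$, so that $m_1+1\le\lfloor q/2\rfloor$. Consider the block problems with weights
\[
 (m_1+s,\ 1-s,\ m_3),\qquad 0\le s\le1,
\]
and maximize $F$ jointly over $s$ and the vectors. Call the maximum $F^*$.

A stationary point with $s<1$ and three distinct roots cannot attain $F^*$, because increasing $s$ increases $F$ by Lemma~\ref{lem:height}. Our supposed maximizer is such a point with $s=0$, so $\max\Psi<F^*$.

A point attaining $F^*$ is stationary by Lemma~\ref{lem:reduction}(ii). Hence it has $s=1$, or two adjacent coordinates equal. After merging coordinates, it has weights $(t,0,q-t)$ with $m_1\le t\le m_1+1$. Lemma~\ref{lem:V} now gives
\[
 \max\Psi<F^*\le V(t)\le V(\lfloor q/2\rfloor)\le\max\Psi,
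\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $q\ge4$, Corollary~\ref{cor:neutral} and Lemma~\ref{lem:unequal} exclude all patterns with three roots. By Lemma~\ref{lem:V}, every maximizer has pattern $(t,q-t)$ with $t\in\{\lfloor q/2\rfloor,\lceil q/2\rceil\}$. Let $T$ be the set of colors on the positive root. Permuting colors and exchanging $x$ and $y$ shows that all sets of these sizes occur.

\emph{Uniqueness for given $T$.} For $i\in T$ and $j\notin T$, put $r_+=x_i/x_j>1$ and $r_-=y_i/y_j<1$. Equations \eqref{eq:stationary} and $\av x=\av y=\theta$ give $f_t(r_\pm)=r_\mp$. We use the standard Schwarzian argument \citep{singer}. The map $f_t$ is a decreasing M\"obius map followed by a $k$th power. So it has negative Schwarzian derivative, as does $g=f_t\circ f_t$. Equivalently, $(g')^{-1/2}$ is strictly convex on $(0,\infty)$. Thus $g'=1$ at most twice, and $g$ has at most three fixed points. They are $r_-$, $1$ and $r_+$. Lemma~\ref{lem:reduction}(i) gives the stated formulas.

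\emph{Nondegeneracy.} Each root carries at least two colors, so $\lambda\le1$ at both by Lemma~\ref{lem:criterion}. Assume $\delta\ge0$, as we may. The positive root $w_+$ is at least $\hat w$, so $\lambda(w_+)<1$. Suppose that $\lambda=1$ at the negative root, which is then $-w_*$. We have $k\ge4$ and $x(w_+)<\theta/t\le1/2$. Proposition~\ref{prop:roots} with $u=v=w_*$ gives $w_+>3w_*/2$. But $\av w=0$ gives $w_+/w_*=(q-t)/t\le3/2$. Hence $\lambda<1$ at both roots, and Lemma~\ref{lem:criterion} shows Hessian dominance.
\end{proof}

\section{Sharpness and typical colorings}\label{sec:sharp}

For three colors the factor $1/2$ in \eqref{eq:half} is too costly, and we need the exact sign of the sum of the roots. Near the threshold a Taylor expansion supplies it.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
At $B=1-3/\Delta$ the dominant phase is unique \citep[Theorem~1.6(1)]{gsv}, and hence uniform. By compactness, all maximizers tend to $x_i=y_i=1/\Delta$ as $B\uparrow1-3/\Delta$. Thus $\delta\to0$, and $\Gamma$ tends to the curve with $\lambda_0=1$. On that curve, Appendix~\ref{app:three} gives
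\begin{equation}\label{eq:taylor}
 \Phi(w)=A_3w^3+A_5w^5+O(w^7),\qquad A_3>0,\qquad
 \operatorname{sign}A_5=-\operatorname{sign}(k^2-10k+1).
\end{equation}

For nearby values of $ab$ and $\delta$, the equation $\Phi=\delta$ has three small complex roots. Their sum is analytic in $(ab,\delta)$ by the Weierstrass preparation theorem, and it is odd in $\delta$. Write it as $\delta E(ab,\delta)$. On the limiting curve, the roots are $s-A_5s^3/(3A_3)+O(s^5)$, where $s$ runs over the cube roots of $\delta/A_3$. So $E$ has limiting value $-A_5/A_3^2$. For $B$ close to the threshold, it follows that $E<0$ if $3\le k\le9$ and $E>0$ if $k\ge10$.

Suppose a maximizer uses two roots. After a possible exchange of $x$ and $y$, two colors lie on a root $w'<0$ and one on $-2w'$. Lemma~\ref{lem:height} gives $\delta>0$. The third small root is the real number $w'+\delta E$. It is negative, because $-2w'$ is the only nonnegative root and is simple. If $E<0$, then $w'$ is the middle one of three distinct roots, contrary to Lemma~\ref{lem:criterion}. If $E>0$, then $w'$ is the smallest, and $\lambda<1$ at both roots in use.

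Suppose instead that it uses three roots. They sum to zero, so $\delta=0$. Differentiating their sum in $\delta$ gives $2/\Phi'(\hat w)+1/\Phi'(0)=E$. If $E>0$, this contradicts Lemma~\ref{lem:symmetric} with $m=1$.

For $\Delta\le10$, therefore, the roots are $\hat w,0,-\hat w$, which is the stated form of the phase. For $\Delta\ge11$, every maximizer uses two roots and is Hessian dominant. Uniqueness for given $T$ follows as in Section~\ref{sec:heights}.

The case $\Delta=4$, $B=0$ is an exact calculation, given in Appendix~\ref{app:three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:reduction} give $\max\Psi=\psi$, so $\mathbb EZ_G=e^{n\psi+o(n)}$. By \citet[Theorem~1.4]{gsv}, the largest growth rate of the second moment of the weight with prescribed frequencies is $2\psi$. There are polynomially many frequencies, so $\mathbb EZ_G^2\le e^{2n\psi+o(n)}$. The Paley--Zygmund inequality gives $Z_G\ge\frac12\mathbb EZ_G$ with probability at least $e^{-o(n)}$.

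Switching two edges of one matching changes $\log Z_G$ by at most $2\log(1/B)$. By Azuma's inequality, a deviation of $\log Z_G$ from its mean by any fixed multiple of $n$ has exponentially small probability. Hence $\mathbb E\log Z_G\ge n\psi-o(n)$. Jensen's inequality gives the reverse bound, and $n^{-1}\log Z_G\to\psi$ in probability.

For some $c>0$, the continuous function $\Psi$ is at most $\psi-3c$ outside the $\varepsilon$-neighborhood of its maximizers. By Markov's inequality, the colorings with such frequencies have total weight at most $e^{n(\psi-2c)}$ with probability tending to one. This proves the second assertion.
\end{proof}

\section{Conclusion and Discussion}

With at least four colors, the dominant phases of the Potts antiferromagnet on random regular bipartite graphs divide the colors as evenly as possible and leave none neutral. This holds throughout the range $B<1-q/\Delta$. The phases are Hessian dominant, have $\alpha\ne\beta$, and form one orbit under permutations of the colors and exchange of the sides. These are the three conditions under which \citet{gsv} carry out their analysis.

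Three colors behave differently, and their full phase diagram remains open. The two forms in Theorem~\ref{thm:three} correspond to the broken-sublattice-symmetry phase and the permutationally symmetric sublattice phase of the physics literature on the cubic lattice \citep{bgj,rl}. It is natural to ask whether two values persist at all temperatures when $\Delta\ge11$, and how the phase changes with the temperature when $\Delta\le10$. For $q\ge4$, one can also ask whether $F$ has any local maximum with three distinct values.

\subsection*{AI Use Statement}
This manuscript, including its proofs, was produced by an AI system. No step relies on a computer calculation, and the proofs have not been formally verified.

\appendix
\section*{Supplementary proofs and calculations}

\section{The variational reduction and the second variation}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
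(i) For a probability distribution $\pi$ on pairs of colors, define the joint energy
\[
 \mathcal E(\pi,R,C)=\Delta\sum_{i,j}\pi_{ij}\log\frac{M_{ij}R_iC_j}{\pi_{ij}}
 -k\log\sum_iR_i^p-k\log\sum_jC_j^p.
\]
By Gibbs' inequality, its maximum over $\pi$ is $F(R,C)$, attained at $\pi_{ij}\propto M_{ij}R_iC_j$. Now fix $\pi$, with marginals $\alpha$ and $\beta$. The terms containing $R$ equal
\[
 k\sum_i\alpha_i\log\frac{R_i^p}{\sum_jR_j^p}\le k\sum_i\alpha_i\log\alpha_i,
\]
with equality exactly when $\alpha\propto R^p$. The same holds for $C$. Maximizing over $R,C$, and then over $\pi$ with the given marginals, yields \eqref{eq:Psi}. Thus $F$ and $\Psi$ are two profiles of $\mathcal E$, which proves (i). We also obtain
\begin{equation}\label{eq:compare}
 \Psi(\alpha,\beta)\le F(\alpha^{1/p},\beta^{1/p}),
\end{equation}
with equality at each dominant phase.

(ii) In both problems a largest entry of $x$ has weight at least one, so $x_i\le\theta\le1$. Likewise $y_i\le1$. For fixed $R=x$, maximizing $F$ amounts to maximizing $\av{(1-x)C}/\av{C^p}^{1/p}$. By H\"older's inequality, the unique maximizer up to scaling is $C=(1-x)^k$. This vector obeys the ordering required in a block problem. Hence $y=b(1-x)^k$, and in the same way $x=a(1-y)^k$.

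If some entry of $x$ equals one, then $\theta=1$ and $x$ is supported on one coordinate of weight one. Then $y$ vanishes on that coordinate and equals $1/(q-1)<1$ on the others. So $x=a(1-y)^k$ is positive everywhere, a contradiction. Thus $x_i<1$, and similarly $y_i<1$. Equations \eqref{eq:stationary} now give positivity.
\end{proof}

To derive \eqref{eq:second}, move from a stationary point to $(x+s\xi,y+s\eta)$. The argument of the first logarithm in \eqref{eq:F} is multiplied by
\[
 1+s(\bar\xi+\bar\eta)+\frac{s^2}D\left(\frac{\av\xi\av\eta}\theta-\av{\xi\eta}\right).
\]
Since $x^{p-1}=a^{1/k}(1-y)$ and $\av{x^p}=a^{1/k}D$, the sum $\av{x^p}$ is multiplied by
\[
 1+sp\bar\xi+\frac{s^2p}{2kD}\Bigl\langle\frac{(1-y)\xi^2}x\Bigr\rangle+O(s^3).
\]
The formula for $\av{y^p}$ is symmetric. Take logarithms and use $kp=\Delta$. The linear terms cancel, and the quadratic terms give \eqref{eq:second}.

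\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Suppose colors $i\ne j$ have the same pair and $\lambda_i>1$. Choose a vector on which the form $H_i$ is negative. Place it on $i$, its negative on $j$, and zero elsewhere. Then $\av\xi=\av\eta=\bar\xi=\bar\eta=0$ and $Q<0$, so \eqref{eq:second} is positive. This proves the first assertion.

Now let all $H_i$ be positive definite. Then $Q$ is positive definite on the hyperplane $\av\xi+\av\eta=0$. The bilinear form of $Q$ pairs $(x,y)$ with $(\xi,\eta)$ to give $(1-k)D(\bar\xi+\bar\eta)$. In particular, $Q(x,y)=2(1-k)D<0$. Suppose a nonzero direction with $\bar\xi=\bar\eta=0$ had $Q\le0$. Together with $(x,y)$, it would span a plane on which $Q\le0$. That plane meets the hyperplane nontrivially, which is impossible.

So the Hessian of $F$ is negative definite on $\{\bar\xi=\bar\eta=0\}$. This is the tangent space of the normalization that fixes $\av{R^p}$ and $\av{C^p}$. By \eqref{eq:compare}, it remains only to note that $\Psi$ is smooth near the phase. The optimal coupling is positive on the support of $M$. This support is a connected bipartite graph since $q\ge3$, so couplings supported on it realize all small changes of the marginals. The function of $\pi$ in \eqref{eq:Psi} has negative definite Hessian there, and the implicit function theorem applies.
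\end{proof}

\section{Scalar derivatives along the curve}\label{app:derivatives}

Put $X=kx/(1-x)$ and $Y=ky/(1-y)$, so that $\lambda=XY$. Then
\[
 x(1+Y)+y(1+X)=S+\frac{kxy(2-S)}\Pi=N.
\]
Let primes denote derivatives in $w$. Logarithmic differentiation of the equation of $\Gamma$ gives $(1+X)x'/x+(1+Y)y'/y=0$. Together with $x'-y'=1$, this yields
\[
 x'=\frac{x(1+Y)}N,\qquad y'=-\frac{y(1+X)}N.
\]
It follows that
\begin{align*}
 \Phi'&=\frac{(1-X)x'}x-\frac{(1-Y)y'}y=\frac{2(1-XY)}N,\\
 \zeta'&=(1-y)x'+(1-x)y'=\frac{x(1-y+ky)-y(1-x+kx)}N=\frac wN.
\end{align*}
On $\Gamma$ we have $xy=ab\,\Pi^k$. Hence $\lambda=k^2ab\,\Pi^{k-1}$ and $S=1-\Pi+ab\,\Pi^k$. These formulas prove \eqref{eq:ode}.

For \eqref{eq:K}, invert $H_i$ and drop the index:
\[
 K=\frac{x(1-x)+y(1-y)+2kxy}{\Pi(1-\lambda)}.
\]
We have $\Pi(1-\lambda)=\Pi-k^2xy$ and $x(1-x)+y(1-y)=S\Pi+xy(2-S)$. Therefore
\[
 \Pi(1-\lambda)(kK+S)=(k+1)\bigl[S\Pi+kxy(2-S)\bigr]=\Delta\Pi N,
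\]
which is \eqref{eq:K}.

Finally, the logarithmic derivative of $s^{-3}\sinh^2s\tanh s$ is $3\coth s-\tanh s-3/s$. With $r=2s>0$, it is positive exactly when
\[
 \frac{2+\cosh r}3>\frac{\sinh r}r.
\]
This classical inequality follows by comparing power series term by term.

\section{Exact calculations for three colors}\label{app:three}

\subsection{The fifth-order coefficient}

On the curve through $x=y=1/(k+1)$, equations \eqref{eq:notation} and \eqref{eq:Nprime} give
\[
 \lambda_0=1,\qquad \Pi_0=\frac{k^2}{(k+1)^2},\qquad N_0=\frac4{k+1},\qquad
 \frac{dN}{d\zeta}\Big|_{\zeta=0}=-\frac{(k-1)(k+3)}{k^2}.
\]
Put $\gamma=(k-1)(k+1)(k+3)/(4k^2)$. By \eqref{eq:ode}, up to relative errors $O(\zeta^2)$,
\[
 1-\lambda=\frac{(k-1)\zeta}{\Pi_0}\Bigl(1-\frac{(k-2)\zeta}{2\Pi_0}\Bigr),\qquad
 N=N_0(1-\gamma\zeta),\qquad
 w^2=2N_0\zeta\Bigl(1-\frac{\gamma\zeta}2\Bigr).
\]
Consequently
\[
 \frac{\Phi'(w)}{w^2}=\frac{k-1}{\Pi_0N_0^2}\left[1+\Bigl(\frac{3\gamma}2-\frac{k-2}{2\Pi_0}\Bigr)\zeta+O(\zeta^2)\right].
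\]
The coefficient of $\zeta$ in the bracket is
\[
 \frac{k+1}{8k^2}\bigl[3(k-1)(k+3)-4(k-2)(k+1)\bigr]=-\frac{(k+1)(k^2-10k+1)}{8k^2}.
\]
Since $\zeta=w^2/(2N_0)+O(w^4)$, this proves \eqref{eq:taylor}.

\subsection{Proper three-colorings in degree four}

Let $q=k=3$ and $\theta=1$, and suppose that a maximizer uses only two roots. After permuting colors, $x\propto(r^3,1,1)$ and $y\propto(s^3,1,1)$, with $r$ and $s$ on opposite sides of $1$. Equations \eqref{eq:stationary} become
\[
 s(1+r^3)=2=r(1+s^3).
\]
Put $\omega=rs$. Subtracting the equations gives $\omega(r+s)=1$. Adding them then gives $\omega^3+2\omega=1$. Since $(4/9)^3+8/9<1$, we have $\omega>4/9$. At the two equal colors,
\[
 \lambda=\frac9{(1+r^3)(1+s^3)}=\frac{9\omega}4>1.
\]
This contradicts Lemma~\ref{lem:criterion}. Every maximizer therefore uses three roots.

\end{document}
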